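\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thrm]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sB}{\mathscr{B}}

\begin{document}

\title[Linear embeddings and the Menger property]{Linear embeddings of function spaces and a short proof of the $l$-invariance of the Menger property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krupski proved that the Menger property of a Tychonoff space $X$ is an invariant of the linear topological space $C_p(X)$. We give a short, self-contained proof that works directly with open covers. It needs no compactifications, no games and no appeal to Velichko's theorem on the Lindel\"of property. It also shows that the Menger property passes from $X$ to $Y$ as soon as $C_p(Y)$ embeds linearly into $C_p(X)$.
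\end{abstract}

\subjclass[2020]{Primary: 54C35, 54D20, 46E10, Secondary: 54C60}
\keywords{$C_p(X)$ space, Menger space, Hurewicz space, Lindel\"of space, $l$-equivalence, linear embedding, support map}

\maketitle

\section{Introduction}

This note deals with the transfer of covering properties between Tychonoff spaces by linear maps of their function spaces. By a space we always mean a Tychonoff space, and $C_p(X)$ stands for the set of continuous functions from $X$ to $\RR$ with the topology of pointwise convergence.

Arhangel'skii \cite[Problem II.2.8]{Arh} asked whether $Y$ must be Menger when $X$ is Menger and $C_p(X)$ is homeomorphic to $C_p(Y)$. The linear case was solved by Krupski \cite[Theorem 1.1]{Kr}, and our purpose is to give an elementary proof of his result.

\begin{thrm}[Krupski]\label{thm:Krupski}
Let $X$ and $Y$ be spaces for which there is a linear homeomorphism between $C_p(X)$ and $C_p(Y)$. If one of the spaces $X$, $Y$ is Menger, then so is the other.
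\end{thrm}

Here a space is \textit{Menger} if, given open covers $\sU_0,\sU_1,\ldots$ of it, one can select finite families $\sV_k\subseteq\sU_k$ so that each point lies in $\bigcup\sV_k$ for some $k$. Replacing ``for some $k$'' with ``for all sufficiently large $k$'' defines \textit{Hurewicz} spaces. A space is \textit{projectively Menger} (resp., \textit{projectively Hurewicz}) if all of its separable metrizable continuous images are Menger (resp., Hurewicz).

The analogue of Theorem \ref{thm:Krupski} for the Lindel\"of property is due to Velichko \cite{V}, and Bouziad \cite{B} extended it to the Lindel\"of number. Zdomskyy \cite{Zd} obtained the analogue for the Hurewicz property, as well as Theorem \ref{thm:Krupski} itself under the hypothesis $\mathfrak u<\mathfrak g$. Sakai \cite{S} proved a special case without extra axioms.

The proof in \cite{Kr} uses Velichko's theorem to reduce the problem to the projective Menger property. That property is then handled by extending the support maps to \v{C}ech--Stone compactifications, applying a theorem on compact sections of set-valued maps, and transferring strategies between two games studied in \cite{T} and \cite{KK}. None of these tools is needed for the following statement, which contains both Theorem \ref{thm:Krupski} and Velichko's theorem. A \textit{linear embedding} is a linear map that is a homeomorphism onto its range.

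\begin{thrm}\label{thm:main}
Assume that there is a linear embedding of $C_p(Y)$ into $C_p(X)$. If $X$ is Menger (resp., Lindel\"of), then so is $Y$.
\end{thrm}

The projective properties play no part in our proof of Theorem \ref{thm:main}. A separate short argument recovers the two remaining main results of \cite{Kr} (Theorems 1.5 and 1.6 there), again for embeddings.

\begin{thrm}\label{thm:proj}
Assume that there is a linear embedding of $C_p(Y)$ into $C_p(X)$. If $X$ is projectively Menger (resp., projectively Hurewicz), then so is $Y$.
\end{thrm}

Osipov \cite{Os} has shown that the projective Hurewicz property is preserved even by nonlinear homeomorphisms of function spaces. Our arguments depend on linearity.

Let us describe the method. A linear embedding assigns to each $x\in X$ a signed measure $\mu_x$ on $Y$ with finite support. The support map preserves the Menger property on any set where the supports have constant size. The obstacle is that the set of points with support of size $n$ is only a difference of two closed sets, so it has no reason to be Menger. However, for a zero-set $Z\subseteq Y$, the set $\{x:\mu_x(Z)\neq0\}$ is $F_\sigma$, and hence so is its part where the supports are smallest. We let $Z$ be the part of $Y$ not yet covered, and shrink it until $\mu_x(Z)=0$ for all $x$. This forces $Z=\emptyset$.

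The idea of testing whether the coefficients outside an open set add up to zero, together with induction on the size of supports, goes back to the work of Velichko \cite{V} and Bouziad \cite{B}. The Lindel\"of case of Theorem \ref{thm:main} should be regarded as a version of their argument, and Lemmata \ref{lem:finite} and \ref{lem:lsc} are standard. Our contribution is to arrange the induction so that it calls on the covering property only for countably many $F_\sigma$-subsets of $X$, using later and later covers. It then applies to the Menger property directly.

\section{Notation and auxiliary results}

\subsection{Zero-sets and covering properties}

We write $\NN=\{0,1,\ldots\}$. A \textit{zero-set} in $Y$ is a set of the form $g^{-1}(0)$ with $g:Y\to[0,1]$ continuous, and a \textit{cozero-set} is the complement of a zero-set. Countable intersections of zero-sets are zero-sets. Since $Y$ is Tychonoff, the cozero-sets form a base, and every real function on a finite subset of $Y$ extends to a member of $C_p(Y)$.

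The Menger, Hurewicz and Lindel\"of properties pass to closed subspaces. They also pass to countable unions $\bigcup_j A_j$. (For the first two, make a selection for $A_j$ from the covers $\sU_k$ with $k\geq j$, and merge these selections.) Hence all three pass to $F_\sigma$-subspaces.

\subsection{Finite-valued maps}

Let $s$ assign a finite, possibly empty, set $s(x)\subseteq Y$ to each $x\in X$. For $E\subseteq X$ put $s(E)=\bigcup_{x\in E}s(x)$. We call $s$ \textit{lower semi-continuous} if $\{x:s(x)\cap U\neq\emptyset\}$ is open in $X$ whenever $U$ is open in $Y$.

\begin{lemma}\label{lem:finite}
Let $s$ be finite-valued and lower semi-continuous.
\begin{enumerate}[(a)]
\item For each $n\in\NN$, the set $\{x\in X:|s(x)|\leq n\}$ is closed.
\item If $E\subseteq X$ is Menger (resp., Hurewicz, Lindel\"of) and $|s(x)|$ is constant on $E$, then $s(E)$ is Menger (resp., Hurewicz, Lindel\"of).
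\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in X$ and let $U\supseteq s(x)$ be open. Choose pairwise disjoint open neighborhoods, contained in $U$, of the points of $s(x)$. For every $x'$ in some neighborhood of $x$, the set $s(x')$ meets all of them. Thus $|s(x')|\geq|s(x)|$, which gives (a). Moreover, if $|s(x')|=|s(x)|$, then $s(x')\subseteq U$.

So in (b), the set $\{x\in E:s(x)\subseteq U\}$ is open in $E$ for every open $U\subseteq Y$. Each cover $\sU$ of $s(E)$ by open subsets of $Y$ therefore yields an open cover $\sU^*$ of $E$, consisting of the sets
$$\Big\{x\in E:s(x)\subseteq\bigcup\sV\Big\},\qquad \sV\subseteq\sU\text{ finite}.$$
A finite (resp., countable) subfamily of $\sU^*$ is defined by finitely (resp., countably) many members of $\sU$, and if it covers a point $x$, then these members cover $s(x)$. Now (b) follows by applying the property of $E$ to covers of the form $\sU^*$.
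\end{proof}

\section{The support map}

From now on, $\varphi:C_p(Y)\to C_p(X)$ is a linear embedding. For $x\in X$, the linear functional $g\mapsto\varphi(g)(x)$ is bounded on a basic neighborhood of $0$. Hence it annihilates all functions that vanish on a certain finite set, and so it is a linear combination of evaluations:
\begin{equation}\label{eq:rep}
\varphi(g)(x)=\sum_{y\in s(x)}\lambda_{x,y}\,g(y)\qquad\text{for all }g\in C_p(Y).
\end{equation}
Here $s(x)\subseteq Y$ is finite and all $\lambda_{x,y}$ are nonzero. The set $s(x)$ is the \textit{support} of $x$ (cf. \cite[\S 6.8]{vM}).

\begin{lemma}\label{lem:lsc}
The map $s$ is lower semi-continuous.
\end{lemma}

\begin{proof}
Let $U\subseteq Y$ be open and let $y\in s(x)\cap U$. Take $g\in C_p(Y)$ with $g(y)=1$ that vanishes on $Y\setminus U$ and on $s(x)\setminus\{y\}$. By \eqref{eq:rep}, the open set $\{x':\varphi(g)(x')\neq0\}$ contains $x$, and the support of each of its points meets $U$.
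\end{proof}

For $A\subseteq Y$ we put
$$\mu_x(A)=\sum_{y\in s(x)\cap A}\lambda_{x,y}\qquad\text{and}\qquad D(A)=\{x\in X:\mu_x(A)\neq0\}.$$

\begin{lemma}\label{lem:D}
The operation $D$ satisfies the following.
\begin{enumerate}[(a)]
\item If $x\in D(A)$, then $s(x)\cap A\neq\emptyset$.
\item If $A$ is the intersection of a decreasing sequence $(A_i)$ and $x\in D(A)$, then $x\in D(A_i)$ for all sufficiently large $i$.
\item If $A$ is a zero-set in $Y$, then $D(A)$ is $F_\sigma$ in $X$.
\item If $A\neq\emptyset$, then $D(A)\neq\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate. Part (b) holds because $s(x)$ is finite, so that $s(x)\cap A_i=s(x)\cap A$ for large $i$.

For (c), write $A=g^{-1}(1)$ with $g:Y\to[0,1]$ continuous. The powers $g^k$ converge pointwise to the characteristic function $\chi_A$, so $\varphi(g^k)(x)\to\mu_x(A)$ by \eqref{eq:rep}. Therefore
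$$D(A)=\bigcup_{j\geq1}\bigcap_{k\geq j}\big\{x\in X:|\varphi(g^k)(x)|\geq\tfrac1j\big\}.$$

For (d), let $y\in A$. Since $\varphi^{-1}$ is continuous on the range of $\varphi$, there is a finite set $F\subseteq X$ such that $|g(y)|<1$ whenever $\varphi(g)$ vanishes on $F$. Take $g\in C_p(Y)$ that agrees with $\chi_A$ on the finite set $\{y\}\cup s(F)$. As $g(y)=1$, some $x\in F$ has $\varphi(g)(x)\neq0$. By \eqref{eq:rep}, $\varphi(g)(x)=\mu_x(A)$, so $x\in D(A)$.
\end{proof}

\section{A technical lemma}

In the next lemma, one should think of $\sR_m$ as the family of sets that can be left uncovered by a selection from the covers $\sU_m,\sU_{m+1},\ldots$ of $Y$.

\begin{lemma}\label{lem:key}
Let $\sR_0,\sR_1,\ldots$ be families of zero-sets in $Y$ such that, for every $m\in\NN$:
\begin{enumerate}[(i)]
\item if $P_i,Q_i\in\sR_i$ for all $i\geq m$, then $\bigcap_{i\geq m}(P_i\cap Q_i)\in\sR_m$;
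\item if $E$ is an $F_\sigma$-subset of $X$ on which $|s(x)|$ is constant, then some member of $\sR_m$ is disjoint from $s(E)$.
\end{enumerate}
Then $\emptyset\in\sR_0$.
\end{lemma}

\begin{proof}
The sets $X_n=\{x\in X:|s(x)|\leq n\}$ are closed by Lemmata \ref{lem:lsc} and \ref{lem:finite}(a). We prove the following by induction on $n$.
\begin{equation}\tag{$*_n$}
\begin{aligned}
&\text{For every $m\in\NN$ and every zero-set $Z\subseteq Y$,}\\
&\text{there is $R\in\sR_m$ with $D(Z\cap R)\cap X_n=\emptyset$.}
\end{aligned}
\end{equation}
For $n=0$, any $R\in\sR_m$ will do, by Lemma \ref{lem:D}(a). Such an $R$ exists by (ii) with $E=\emptyset$.

Let $n\geq1$, assume $(*_{n-1})$, and fix $m$ and $Z$. Starting from $Z_m=Z$, we define zero-sets $Z_i$ for $i\geq m$. Given $Z_i$, use $(*_{n-1})$ to choose $P_i\in\sR_i$ with $D(Z_i\cap P_i)\cap X_{n-1}=\emptyset$. Then $|s(x)|=n$ for every $x$ in the set
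$$E_i=D(Z_i\cap P_i)\cap X_n,$$
which is $F_\sigma$ by Lemma \ref{lem:D}(c). By (ii), there is $Q_i\in\sR_i$ disjoint from $s(E_i)$. Put $Z_{i+1}=Z_i\cap P_i\cap Q_i$.

The set $R=\bigcap_{i\geq m}(P_i\cap Q_i)$ belongs to $\sR_m$ by (i), and $Z\cap R$ is the intersection of the decreasing sequence $(Z_i\cap P_i)_{i\geq m}$. Suppose that $x\in D(Z\cap R)\cap X_n$. By Lemma \ref{lem:D}(b), $x\in E_i$ for some $i$. Then $s(x)$ is disjoint from $Q_i\supseteq Z\cap R$, contrary to Lemma \ref{lem:D}(a). This proves $(*_n)$.

Now choose $R_n\in\sR_n$ recursively, applying $(*_n)$ with $m=n$ and $Z=\bigcap_{i<n}R_i$ (so $Z=Y$ for $n=0$). Thus
$$D(R_0\cap\dots\cap R_n)\cap X_n=\emptyset\qquad\text{for all }n\in\NN.$$
The set $R_\infty=\bigcap_{n}R_n$ belongs to $\sR_0$ by (i). By Lemma \ref{lem:D}(b), a point of $D(R_\infty)$ would lie in $D(R_0\cap\dots\cap R_n)\cap X_n$ for all large $n$. Hence $D(R_\infty)=\emptyset$, and Lemma \ref{lem:D}(d) gives $R_\infty=\emptyset$.
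\end{proof}

\section{The main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X$ be Menger and let $\sU_0,\sU_1,\ldots$ be open covers of $Y$. Passing to refinements, we may assume that they consist of cozero-sets. Let $\sR_m$ be the family of all sets of the form
$$Y\setminus\bigcup_{k\geq m}\bigcup\sV_k,\qquad\text{where each $\sV_k\subseteq\sU_k$ is finite}.$$
These are zero-sets. Condition (i) of Lemma \ref{lem:key} holds because a given cover $\sU_k$ contributes only to the finitely many sets $P_i,Q_i$ with $i\leq k$. If $E$ is as in (ii), then $E$ is Menger, being $F_\sigma$ in $X$. So $s(E)$ is Menger by Lemma \ref{lem:finite}(b), and applying this to the covers $(\sU_k)_{k\geq m}$ gives (ii). Thus $\emptyset\in\sR_0$, that is, there are finite families $\sV_k\subseteq\sU_k$ that together cover $Y$.

If $X$ is Lindel\"of, take a cover $\sU$ of $Y$ by cozero-sets, and let every $\sR_m$ consist of the sets $Y\setminus\bigcup\sV$ with $\sV\subseteq\sU$ countable. Then (i) is clear, and (ii) follows from Lemma \ref{lem:finite}(b) as before. So $\emptyset\in\sR_0$, and $\sU$ has a countable subcover.
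\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Krupski}]
Apply Theorem \ref{thm:main} to the linear homeomorphism and to its inverse.
\end{proof}

For the projective properties Lemma \ref{lem:key} is not needed, because in a metrizable space a difference of closed sets is already $F_\sigma$.

\begin{proof}[Proof of Theorem \ref{thm:proj}]
If $h:Y\to M$ is a continuous surjection, then $g\mapsto g\circ h$ is a linear embedding of $C_p(M)$ into $C_p(Y)$. We may therefore assume that $Y$ is separable metrizable, and we have to show that it is Menger (resp., Hurewicz).

Let $\sB$ be a countable base of $Y$. For $B\in\sB$ choose $g_B\in C_p(Y)$ with $B=\{y:g_B(y)\neq0\}$, and define a continuous map $\pi:X\to\RR^{\sB}$ by $\pi(x)(B)=\varphi(g_B)(x)$. For every open $U\subseteq Y$, formula \eqref{eq:rep} gives
\begin{equation}\label{eq:factor}
s(x)\cap U\neq\emptyset\iff\pi(x)(B)\neq0\text{ for some $B\in\sB$ with $B\subseteq U$}.
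\end{equation}
(For the forward implication, take $B\subseteq U$ containing exactly one point of $s(x)$.) Two finite sets that meet the same open sets are equal, so $s(x)$ depends only on $\pi(x)$. Thus $s=t\circ\pi$ for a finite-valued map $t$ on $L=\pi(X)$, and $t$ is lower semi-continuous by \eqref{eq:factor}.

The space $L$ is a separable metrizable continuous image of $X$, so it is Menger (resp., Hurewicz). By Lemma \ref{lem:finite}(a), each set $L_n=\{p\in L:|t(p)|=n\}$ is a difference of closed sets, hence $F_\sigma$ in $L$. By Lemma \ref{lem:finite}(b), each $t(L_n)$ is Menger (resp., Hurewicz), and therefore so is $\bigcup_n t(L_n)=s(X)$. Finally, $s(X)=Y$ by parts (d) and (a) of Lemma \ref{lem:D}, applied to singletons.
\end{proof}

\begin{rem}
The Hurewicz spaces are exactly the Lindel\"of projectively Hurewicz spaces \cite[Theorem 3.2]{Ko}. So Theorems \ref{thm:main} and \ref{thm:proj} also yield Zdomskyy's theorem on the Hurewicz property, in the form for linear embeddings.
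\end{rem}

\end{document}
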